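# Coding the Universe into a Fine Extender Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a combinatorial characterization of the universes which are premice with a proper class of extenders. It follows that a model of GCH closed under sharps has a cofinality-preserving extension $L[E]$ in which all its measurable, Woodin and superstrong cardinals are witnessed by the fine extender sequence $E$. In particular, large cardinals alone give a premouse with a superstrong cardinal. Iterability is neither assumed nor obtained.

## §0. INTRODUCTION

Jensen's Coding Theorem [1] extends any model of GCH, without changing cofinalities, to a fine-structural model $L[r]$. Shelah and Stanley [13] showed that, in the absence of $0^\sharp$, the coding can be driven by combinatorial principles. The resulting model cannot have a measurable cardinal. To keep large cardinals one must code into a model with extenders. This was done for a measurable cardinal by Friedman [5], and pursued for strong cardinals in [8]. These arguments start from an existing core model. For much larger cardinals, forcing has produced individual features of $L$, such as GCH, definable well-orderings and forms of condensation [6], [7], but not a fine extender sequence.

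The usual source of such sequences is a backgrounded construction [10], which needs iterability in order to converge. Neeman [11] proved enough iterability to reach a Woodin limit of Woodin cardinals. Blue, Larson and Sargsyan [2] give evidence that constructions with partial backgrounds will not reach a superstrong cardinal. As far as we know, even the existence of a premouse with a superstrong cardinal has not been derived from large cardinals without an iterability hypothesis.

We take no cores and iterate nothing. We use two kinds of very weak partial extenders as the letters of an alphabet, and spell out every set on the extender sequence. The true extenders of the universe are inserted between the words.

The closest earlier work we know is Woodin's [14], on sound hierarchies built from arbitrary amenable predicates. He shows that they satisfy approachability, and the argument in (5.1) is a version of his. We also recall from that work the observation that GCH and squares allow rank initial segments of $V$ to be arranged in such a hierarchy. Here the predicates must be coherent extenders, and must witness the large cardinals. The weak measures behind our letters were studied by Gitman and Welch [9]. For another pathology of non-iterable premice, see [12].

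The method has a clear limitation. Our premice are not iterable and need not satisfy condensation, so they do not solve the inner model problem for superstrong cardinals. We use the classical definition of premouse [15], without the extra clauses which some recent treatments add.

### DISCUSSION.

Let LM say that every set lies below a local measure, in the sense of (1.4). LM holds if every set has a sharp, and it is consistent with $V=L$. Let $AP_\rho$ be Shelah's approachability property at $\rho^+$.

Fix a well-ordering $<_*$ of $V$ in which each $H_\rho$ is an initial segment. We say that $\kappa$ is *superstrong for* $<_*$ if there is an elementary $j:V\to W$ with critical point $\kappa$ such that $V_{j(\kappa)}\subseteq W$ and $j(<_*\restriction V_\kappa)={<_*}\restriction V_{j(\kappa)}$.

**Theorem 1.** *In Gödel–Bernays set theory with global choice, the following are equivalent.*

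1. *$V$ is the universe of a premouse with a proper class of extenders.*
2. *GCH and LM hold, and $AP_\rho$ holds for every singular $\rho$.*

*If (2) holds, the extender sequence can be defined from $<_*$, so that all levels are solid as well as sound, and so that the sequence witnesses every measurable cardinal, every Woodin cardinal, and every cardinal superstrong for $<_*$.*

**Theorem 2.** *If $V\models ZFC+GCH+LM$, there is a class forcing, preserving ZFC, cofinalities and GCH, whose generic extensions are universes of premice. Every measurable, Woodin or superstrong cardinal of $V$ remains so, as witnessed by the extender sequence.*

**Corollary 3.** *If there is a superstrong cardinal with a measurable cardinal above its target, then there is a countable premouse satisfying ZFC + "some extender on my sequence witnesses that its critical point is superstrong".*

There are two obstacles. Both arise at the ordinals $\eta\in(\rho,\rho^+)$ at which the hierarchy built so far looks like $H_{\rho^+}$.

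The first is the one met by reshaping in [1] and [13]: before coding another subset of $\rho$, we must collapse $\eta$. We do this by spelling out a short cofinal subset of $\eta$. Approachability lets us choose one whose proper initial segments are already present.

The second is that all the levels passed during this spelling must be sound. Their hulls may cut $\eta$ at a smaller ordinal, and we must know that the collapsed hulls have appeared before. So the letters must be canonical in a way that survives taking hulls. We define them from leftmost branches of trees.

### SUMMARY AND ORGANIZATION.

§1 contains definitions and a test for soundness. In §2 we construct the letters, and in §3 we show that words in these letters pass the test. In §4 we build the sequence and verify the large cardinals. §5 proves the other direction of Theorem 1, and §6 proves Theorem 2 and Corollary 3.

### NOTATION AND TERMINOLOGY.

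Levels of the $J$-hierarchy are indexed by their ordinal heights, and $o(M)$ is the height of $M$. The level of $M$ of height $\beta$ is $M|\beta$. Its *passive reduct* $M\|\beta$ is obtained by removing the top extender. We write $P\trianglelefteq Q$ when $P$ is a level of $Q$, and $P\triangleleft Q$ when it is a proper level. "Definable" allows parameters unless we say otherwise. Our reference for fine structure is [15].

## §1. PRELIMINARIES

**(1.1) PREMICE.**

We use Jensen's indexing. A *potential premouse* is a structure $M=(J^E_\alpha,\in,E\restriction\alpha,E_\alpha)$ such that, whenever $E_\beta\neq\emptyset$, there are $\kappa<\tau<\beta$ and $\pi$ as follows.

- (a) In $M\|\beta$, $\tau=\kappa^+$ and every subset of $\kappa$ belongs to $M\|\tau$.
- (b) $\pi:M\|\tau\to M\|\beta$ is cofinal and $\Sigma_0$-elementary with critical point $\kappa$, and $E_\beta=\pi\restriction\mathcal P(\kappa)$. Every element of $M\|\beta$ is $\pi(f)(\xi)$ for some $f$ and some $\xi<\pi(\kappa)$.
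- (c) The initial segment condition holds at every *cutpoint*, that is, at every ordinal in $(\kappa,\pi(\kappa))$ closed under $\pi(f)$ for all $f:\kappa\to\kappa$ in $M\|\tau$.

Such levels are *active*. They are amenable, by (a) and (b). None of the extenders we construct has a cutpoint, so (c) will be vacuous.

Write $M^n$ for the $n$-th standard reduct of an acceptable $M$, and $p_{n+1}$ for its least good parameter. Then $M$ is *sound* if each $M^n$ is the $\Sigma_1$-hull of $\rho_{n+1}\cup p_{n+1}$. It is *solid* if, for each $\alpha\in p_{n+1}$, the structure decoded from the collapsed hull of $\alpha\cup(p_{n+1}\setminus(\alpha+1))$ belongs to $M$. A *premouse* is a potential premouse whose proper levels are sound.

We use the following standard facts, none of which needs iterability.

- A premouse is acceptable. Hence $M\|\rho$ has universe $H_\rho^M$ for every infinite cardinal $\rho$ of $M$.
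- Over an active level, $\pi$ and $\kappa$ are $\Sigma_1$-definable without parameters. So the height of an active level is not a cardinal in any higher level.
- Some map from $o(M)$ onto $M$ is definable over $M$.
- If $X\prec_1M$ and $\beta\subseteq X$ is a limit ordinal, then $M\|\beta\subseteq X$, with equality of universes if $X\cap OR=\beta$.

**(1.2) A TEST FOR SOUNDNESS.**

Call $M$ *$\rho$-condensing* if, whenever $\rho\subseteq X\prec_1M$, the transitive collapse of $X$ is either $M$ or an element of $M$.

**Lemma.** *If $M$ is acceptable and $\rho$-condensing, and $\rho\le\rho_\omega(M)$, then $M$ is sound and solid.*

*Proof.* This is Jensen's argument for $L$. Suppose $M$ is $n$-sound, and put $p=p_{n+1}$. Let $(\alpha,q)$ be either $(\rho_{n+1},p)$, or $(\alpha,p\setminus(\alpha+1))$ with $\alpha\in p$. By downward extension of embeddings, the collapsed $\Sigma_1$-hull of $\alpha\cup q$ in $M^n$ is the $n$-th reduct of a structure $W$ with respect to a very good parameter. The uncollapse extends to a $\Sigma_1$-elementary $\sigma:W\to M$ sending that parameter to $(p_1,\dots,p_n)$. Since $\rho\le\alpha$, either $W\in M$ or $W=M$.

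Suppose $W=M$. As $\sigma$ moves no ordinal down, minimality shows that $\sigma$ fixes $p_1,\dots,p_n$. Hence $M^n$ is the hull of $\alpha\cup\sigma^{-1}(q)$.

For the first choice of $(\alpha,q)$, the new subset of $\rho_{n+1}$ is definable over $W$, so $W=M$. Then $\sigma^{-1}(p)=p$ by minimality, and $M$ is $(n+1)$-sound. For the second choice, $W=M$ would make $\sigma^{-1}(q)$, together with finitely many ordinals below $\alpha$, a good parameter smaller than $p$. So $W\in M$. ∎

**(1.3) APPROACHABLE CHAINS.**

$AP_\rho$ asserts that there is a sequence $(a_\xi\mid\xi<\rho^+)$ such that club many $\eta<\rho^+$ have a cofinal subset of order type at most $\rho$ whose proper initial segments are among the $a_\xi$, $\xi<\eta$. It follows from $\square_\rho$. For regular $\rho$ it follows from GCH.

An *approachable chain at $\rho$* is a continuous increasing sequence $(N_i\mid i<\rho^+)$ of transitive elementary submodels of $H_{\rho^+}$, each of size $\rho$, with union $H_{\rho^+}$, such that each $N_i\cap\rho^+$ has a cofinal subset of order type at most $\rho$ whose proper initial segments lie in $N_i$. By intersecting clubs, such a chain exists iff $2^\rho=\rho^+$ and $AP_\rho$ holds.

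**(1.4) LOCAL MEASURES.**

A *local measure* is a pair $(H,U)$, where $H$ is a transitive set model of $ZFC^-$ and $U$ is a nonprincipal $H$-normal ultrafilter on $\mathcal P(\kappa)\cap H$, whose ultrapower is well-founded and has the same subsets of $\kappa$ as $H$. A set *lies below* it if the set belongs to $H$ and has hereditary cardinality less than $\kappa$ there.

Throughout §§2–4 we assume LM.

## §2. THE TWO LETTERS

**(2.1) THREADS.**

Let $P$ be a potential premouse of set height. Let $K=K^P$ continue $P$ through all the ordinals with no further extenders. We write $K_\beta$ for its levels and $<_K$ for its canonical well-ordering. Above $P$ we have ordinary condensation: if $\sigma:\bar K\to K_\beta$ is $\Sigma_1$-elementary, $\bar K$ is transitive and $\sigma(\bar P)=P$, then $\bar K$ is a level of $K^{\bar P}$.

Fix $\gamma\ge o(P)$. A *$\gamma$-piece* is an elementary map $e:K_\beta\to K_{\beta'}$ which belongs to $K$ and has critical point $\kappa>\gamma$, where $K_\beta\models ZFC^-+$ "$\kappa$ is the largest cardinal". We regard $\beta'$ as part of $e$. Put
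$$U_e=\{x\in\mathcal P(\kappa)\cap K_\beta:\kappa\in e(x)\}.$$

A *$\gamma$-thread* is an $\omega$-sequence of $\gamma$-pieces $e_n:K_{\beta_n}\to K_{\beta'_n}$ such that
$$e_n\subseteq e_{n+1},\qquad K_{\beta_n}\prec K_{\beta_{n+1}},\qquad K_{\beta_n},U_{e_n}\in K_{\beta_{n+1}},\qquad e_{n+1}(K_{\beta_n})=K_{\beta'_n}.$$
Its *height* is $\sup_n\beta'_n$.

We use Kunen's observation that if $i$ is an embedding with critical point $\kappa$, and $s\in\operatorname{dom}i$ maps $\kappa$ onto $K_\beta$, then
$$i\restriction K_\beta=\{(s(\xi),i(s)(\xi)):\xi<\kappa\}.\tag{$*$}$$
In particular $e_n\in K_{\beta'_{n+1}}$. So a thread has height at most $\nu$ iff all its terms lie in $K_\nu$.

**(2.2) Lemma.** *There is a $\gamma$-thread.*

*Proof.* Take a local measure $(H,U)$ with $(P,\gamma)$ below it, and let $j:H\to H'$ be the ultrapower map. Let $\tau$ be the successor of $\kappa$ in $K^{H'}$. Every ordinal below $\tau$ is coded by a subset of $\kappa$, so $K_\tau\subseteq H$.

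There are cofinally many $\beta\in(\kappa,\tau)$ with $K_\beta\prec K_\tau$. For each of them, $e=j\restriction K_\beta$ belongs to $K^{H'}$ by $(*)$, and is a piece with codomain $j(K_\beta)$. Also $U_e\in K_\tau$, by condensation. A sufficiently fast sequence of these pieces is a thread. ∎

**(2.3) THE CANONICAL THREAD.**

Order pieces first by $\beta$ and then by $<_K$. Let $\nu$ be the least height of a $\gamma$-thread. The threads of that height are the branches of a tree of finite sequences from $K_\nu$. Let $(e_n)$ be the leftmost branch. Put
$$\pi=\bigcup_n e_n,\qquad\tau=\sup_n\beta_n,\qquad U=\bigcup_nU_{e_n},\qquad \ell(P,\gamma)=(K_\nu,\pi\restriction\mathcal P(\kappa)).$$

**Lemma.** *$\ell(P,\gamma)$ is a potential premouse whose top extender has no cutpoints, and $K_\kappa\models ZFC$. Every $X\prec_1\ell(P,\gamma)$ contains all the $e_n$.*

*Proof.* The map $\pi:K_\tau\to K_\nu$ is cofinal and $\Sigma_0$-elementary, and $K_\tau\models ZFC^-$. The factor map $k([f])=\pi(f)(\kappa)$ shows that the ultrapower of $K_\tau$ by $U$ is some $K_{\nu^*}$ with $\nu^*\le\nu$. Let $\pi^*$ be the ultrapower map.

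Since $U\cap K_{\beta_n}\in K_\tau$ for all $n$, the ultrapower has no new subsets of $\kappa$. So $\tau$ is its $\kappa^+$, and $\kappa$ is inaccessible in $K_\tau$. As $k$ fixes every ordinal $\le\kappa$, it is the identity on $K_\tau$.

The maps $e_n^*=\pi^*\restriction K_{\beta_n}$ form a thread of height $\nu^*$. By $(*)$ we have $k(e^*_n)=e_n$, and therefore $e_n^*\le_Ke_n$. The choice of $(e_n)$ now gives $\nu^*=\nu$ and $\pi^*=\pi$. This proves (a) and (b) of (1.1). Every ordinal below $\pi(\kappa)$ is $\pi(f)(\kappa)$ for some $f:\kappa\to\kappa$, so there are no cutpoints.

Because the thread is leftmost, $\beta_0$ is the least $\beta>\kappa$ with $K_\beta\prec K_\tau$. Likewise $\beta_{n+1}$ is the least $\beta>\beta_n$ with $K_\beta\prec K_\tau$ and $U_{e_n}\in K_\beta$. Indeed, the restriction of $\pi$ to a smaller such level could be continued by a tail of $(e_n)$. Now $X$ contains $\kappa$ and $\pi(\kappa)$, hence $\tau$, and hence, inductively, all $\beta_n$ and $e_n$. ∎

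**(2.4) Lemma.** *Let $\sigma:\bar\ell\to\ell(P,\gamma)$ be $\Sigma_1$-elementary, with $\bar\ell$ transitive and $\sigma(\bar P,\bar\gamma)=(P,\gamma)$. Then $\bar\ell=\ell(\bar P,\bar\gamma)$.*

*Proof.* The passive reduct of $\bar\ell$ is some $K^{\bar P}_{\bar\nu}$. The preimages $\bar e_n=\sigma^{-1}(e_n)$ form a $\bar\gamma$-thread of height $\bar\nu$, whose union gives the top predicate of $\bar\ell$.

Let $(d_n)$ be any $\bar\gamma$-thread over $\bar P$ of height $\mu\le\bar\nu$. Then $(\sigma(d_n))$ is a $\gamma$-thread over $P$ with terms in $K_\nu$. If $\mu<\bar\nu$, its height is at most $\sigma(\mu)<\nu$. If $(d_n)$ is to the left of $(\bar e_n)$, it is to the left of $(e_n)$. Both are impossible. ∎

**(2.5) THE LETTERS.**

Define
$$\ell_0(P)=\ell(P,o(P)),\qquad \gamma_P=o(\ell_0(P)),\qquad\ell_1(P)=\ell(P,\gamma_P).$$
Each letter adds exactly one extender to $P$. The second passes over the place where the first would have put its extender.

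**Lemma.** *Let $b\in\{0,1\}$.*

1. *If $\kappa$ is the critical point of $\ell_b(P)$, then $b=1$ iff $K_\kappa\models$ "there is an $o(P)$-thread".*
2. *If $\sigma:\bar\ell\to\ell_b(P)$ is $\Sigma_1$-elementary, $\bar\ell$ is transitive and $\sigma(\bar P)=P$, then $\bar\ell=\ell_b(\bar P)$.*
3. *$\ell_b(P)$ is the $\Sigma_1$-hull of $P\cup\{P\}$.*
4. *If $\sigma:K^{\bar P}_{\bar\beta}\to K^P_\beta$ is $\Sigma_1$-elementary, $\sigma(\bar P)=P$ and $\beta\le o(\ell_1(P))$, then $\bar\beta\le o(\ell_1(\bar P))$.*

*Proof.* By absoluteness of well-foundedness, $K_\kappa$ finds a thread iff $\gamma_P<\kappa$, and in that case it computes $\ell_0(P)$ correctly. This gives (1).

For $b=0$, (2) is (2.4). For $b=1$, the structure $\ell_0(P)$ is definable from $P$ in $K_\kappa$, so it lies in the range of $\sigma$. Its preimage is $\ell_0(\bar P)$, by the case $b=0$. Thus $\sigma(\gamma_{\bar P})=\gamma_P$, and (2.4) applies again.

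By (2), the hull of $P\cup\{P\}$ collapses to $\ell_b(P)$. The collapse is itself generated by $P\cup\{P\}$, which gives (3).

Suppose (4) fails. Then the canonical threads of both letters over $\bar P$ have their terms and their heights in the domain of $\sigma$. The image of the first shows that $\gamma_P\le\sigma(\gamma_{\bar P})$. The image of the second is therefore a $\gamma_P$-thread of height less than $\beta$, a contradiction. ∎

## §3. WORDS

**(3.1)** For $w:\theta\to2$, define $P_0=P$ and $P_{k+1}=\ell_{w(k)}(P_k)$, taking passive unions at limits. Put $P^w=P_\theta$.

Call $P$ *terminal* if it has height $\omega$, or is active, or has cofinally many active levels. If $P$ is terminal, the $P_k$ are exactly the terminal levels of $P^w$ from $P$ on. By induction, $(P_l\mid l<k)$ is uniformly definable over $P_k$, so it belongs to all higher levels. Hence, for $P\triangleleft Q\trianglelefteq P^w$ and $X\prec_1Q$:

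- (a) if $o(P)\le\xi\in X$, then the last $P_k$ of height at most $\xi$ belongs to $X$;
- (b) if $Q=P_{k+1}$, then $P_k\in X$, by (a) applied to the critical point;
- (c) if $P\in X$ and $P_k\in Q$, then $P_k\in X$ iff $k\in X$.

By (2.5)(1), $w$ is definable over $P^w$.

Call $P$ *$\eta$-small* if a map from $\eta$ onto $P$ is definable over $P$. If $P$ is terminal and $\eta$-small, and $\theta\le\eta\le o(P)$, then every $P_k$ is $\eta$-small. At successors this follows from (2.5)(3). At a limit $k$, take the least surjections $\eta\to P_l$ for $l<k$, and combine them using a bijection between $\eta$ and $\eta\times\eta$ in $P_1$.

**(3.2) Lemma.** *Let $P$ be terminal, $P\triangleleft Q\trianglelefteq P^w$ and $P\in X\prec_1Q$. Suppose $X\cap\theta$ is an ordinal. Let $\bar Q$ be the collapse of $X$, and $\bar P$ the image of $P$. Then $\bar Q$ is a level, or the passive reduct of a level, of $\bar P^v$, where $v$ is $w\restriction k$ or $(w\restriction k)^\frown\langle1\rangle$ for some $k\le X\cap\theta$.*

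*Proof.* By (c), the set $I=\{k:P_k\in X\}$ is a nonzero ordinal, at most $X\cap\theta$. By induction and (2.5)(2), $P_k$ collapses to $\bar P^{w\restriction k}$ for $k\in I$. By (a), $X\subseteq\bigcup_{k\in I}P_{k+1}$.

If $Q$ is active, say $Q=P_{k+1}$, then $I=k+1$ by (b), and $\bar Q=\bar P^{w\restriction I}$ by (2.5)(2). If $Q$ is passive and $I$ is a limit, again $\bar Q=\bar P^{w\restriction I}$. Finally, suppose $Q$ is passive and $I=k+1$. Then $X\prec_1K^{P_k}_\beta$, where $\beta=\min(o(Q),o(P_{k+1}))$, and (2.5)(4) applies. ∎

The next result is the main lemma.

**(3.3) Lemma.** *Let $\rho$ be an infinite cardinal, and let $P$ be terminal with $\rho\le o(P)<\rho^+$. Assume one of the following.*

- *(A) $P$ is $\rho$-small and $w$ has length at most $\rho$.*
- *(B) $P$ is passive, its universe is an elementary submodel of $H_{\rho^+}$, $w$ has length $o(P)$, and all proper initial segments of $w$ belong to $P$.*

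*Then every $Q$ with $P\triangleleft Q\trianglelefteq P^w$ is $\rho$-condensing. In case (B), so is $Q=P$.*

*Proof.* Put $\eta=\rho$ in case (A) and $\eta=o(P)$ in case (B). All the $P_k$ are $\eta$-small. Let $\rho\subseteq X\prec_1Q$, and let $\xi_0$ be the least ordinal not in $X$.

Suppose first that $X\cap OR=\xi_0$. If $Q$ is passive, then $X$ is $Q\|\xi_0$, which is $Q$ or belongs to $Q$. If $Q=P_{k+1}$, then $P_k\cup\{P_k\}\subseteq X$, so $X=Q$ by (2.5)(3).

Otherwise let $\xi$ be the least ordinal in $X$ above $\xi_0$. It is a cardinal of $Q$, since a surjection in $X$ from a smaller ordinal onto $\xi$ would put $\xi_0$ into $X$. We have $\xi>\rho$, and $Q$ has no cardinals in $(\rho,o(P))$. So $\xi\ge o(P)$. Let $P_k$ be the last terminal level of height at most $\xi$. Then $P_k\in X$.

*Case 1: $o(P_k)<\xi$.* Then $o(P_k)<\xi_0$, so $P_k\cup\{P_k\}\subseteq X$. Since $\eta<\xi<o(P_{k+1})$ and $P_{k+1}$ is $\eta$-small, $P_{k+1}\notin Q$. Also $Q\ne P_{k+1}$, by (2.5)(3). So $Q$ is a level of $K^{P_k}$, and ordinary condensation applies.

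*Case 2: $o(P_k)=\xi$.* Since $P_k$ is $\eta$-small and belongs to $Q$, we have $\xi\le\eta$. So we are in case (B), with $k=0$ and $X\cap\eta=\xi_0<\eta$. Apply (3.2). Here $\bar P=P\|\xi_0\in P$, and $v\in P$ by the hypothesis on $w$. The structure $\bar P^v$ has size at most $\rho$ and is computed correctly in $H_{\rho^+}$. By elementarity it belongs to $P$. Hence $\bar Q\in P\subseteq Q$. ∎

## §4. THE EXTENDER SEQUENCE

Assume (2) of Theorem 1. By recursion on infinite cardinals $\rho$, we define passive terminal premice $M_\rho$ with universe $H_\rho$, each a level of the later ones. All levels will be sound and solid, and no extender will have a cutpoint. We begin with $H_\omega$ and take unions at limit cardinals.

Each $M_\rho$ is trivially $\rho$-condensing. No level extending $M_\rho$ can define a new bounded subset of $\rho$. So, by (1.2) and induction on levels, it is enough to check that each level we add in $[\rho,\rho^+)$ is either $\rho$-condensing or already known to be sound and solid.

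**(4.1) OPENINGS.**

An *opening at $\rho$* is a structure $C=(N,F)$, with $N$ transitive and $F=\pi\restriction\mathcal P(\kappa)$, such that:

- $\pi:M_{\kappa^+}\to N$ is cofinal and elementary, with critical point $\kappa$ and no cutpoints;
- $\kappa^+\le\rho\le\pi(\kappa)$ and $M_\rho\triangleleft N$;
- every element of $N$ is $\pi(f)(\xi)$ for some $f$ and some $\xi<\rho$.

Such a $C$ is a potential premouse. Its proper levels are sound and solid by elementarity. It is the $\Sigma_1$-hull of $\rho$, so it is $\rho$-small and $\rho$-condensing.

The extender $F$ measures all subsets of $\kappa$. The ultrapower $\operatorname{Ult}(V,F)$ is well-founded, because functions witnessing the contrary could be replaced by functions into $\kappa^+$. The ultrapower map $i_F$ extends $\pi$, so $H_\rho\subseteq\operatorname{Ult}(V,F)$.

**Lemma.** *Let $j:V\to W$ have critical point $\kappa$. Suppose $M_\rho\trianglelefteq j(M_\kappa)$ and*
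$$\kappa^+\le\rho\le\sup\{j(f)(\kappa)\mid f:\kappa\to\kappa\}.$$
*Let $N$ be the collapse of $\{j(f)(\xi):f\in H_{\kappa^+},\ \xi<\rho\}\prec j(M_{\kappa^+})$, and let $\pi$ be $j\restriction H_{\kappa^+}$ followed by the collapse. Then $C(j,\rho)=(N,\pi\restriction\mathcal P(\kappa))$ is an opening at $\rho$.*

*Proof.* The collapse fixes $M_\rho$ pointwise, and $N|\rho$ is passive because $\rho$ is a cardinal. Only the absence of cutpoints remains to be checked. A cutpoint exceeds every $\pi(f)(\kappa)$ with $f:\kappa\to\kappa$, so it is at least $\rho$. It then exceeds every such $\pi(f)(\xi)$ with $\xi<\rho$. These are all the ordinals below $\pi(\kappa)$, a contradiction. ∎

**(4.2) FROM $M_\rho$ TO $M_{\rho^+}$.**

All choices are to be $<_*$-least.

If $\rho$ is measurable, choose a normal measure on it, with ultrapower map $j_\rho$, and put $M_{\rho^+}=j_\rho(M_\rho)|\rho^+$. The ultrapower contains $H_{\rho^+}$, so this is as required, by elementarity.

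Suppose $\rho$ is not measurable. We first choose $R_0$.

- (a) If $\rho=\kappa^+$ with $\kappa$ measurable, let $R_0=C(j_\kappa,\rho)$. Lemma (4.1) applies by the preceding paragraph.
- (b) If $\rho$ is a limit cardinal, let $R_0$ be an opening at $\rho$ with $\pi(\kappa)=\rho$, if there is one.
- (c) If $\rho=\aleph_{\xi+2}$ and the $\xi$-th set under $<_*$ is a pair $(f,V_\beta)$ with $f:\kappa\to\kappa$, let $R_0$ be an opening at $\rho$ with critical point $\kappa$ and $\pi(f)(\kappa)=\beta$, if there is one.

In all remaining cases let $R_0=M_\rho$.

Choose an approachable chain $(N_i)$ at $\rho$. We extend $R_0$ to an increasing sequence $(R_\xi\mid\xi<\rho^+)$ of terminal $\rho$-small structures.

Given $R_\xi$, take the least $i$ with $R_\xi\in N_i$. Choose $w:\rho\to2$ coding a relation isomorphic to $(N_i,\in)$, and put
$$R_{\xi+1}=\ell_0(R_\xi^w).$$
The new levels are $\rho$-condensing, by two applications of (3.3)(A). The word $w$ is definable over $R^w_\xi$, so it belongs to a level of $R_{\xi+1}$ satisfying ZFC. Therefore $N_i\in R_{\xi+1}$.

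At a limit $\xi$, let $P$ be the passive union of the earlier structures. It is terminal, and by continuity its universe is some $N_i$. Choose $c$ cofinal in $\eta=o(P)$, of order type at most $\rho$, with all proper initial segments in $P$. Let $w$ be its characteristic function, and put $R_\xi=P^w$. The new levels, including $P$, are $\rho$-condensing by (3.3)(B).

We must check that this $R_\xi$ is $\rho$-small. It is $\eta$-small, and $c$ is definable over it. The increasing enumeration of $c$ is also definable, since its proper initial segments lie in $P$. Combining this enumeration with the least surjections in $P$ from $\rho$ onto the nonzero members of $c$ gives a definable map from $\rho$ onto $\eta$, as needed.

Finally let $M_{\rho^+}=\bigcup_{\xi<\rho^+}R_\xi$. Its universe is $\bigcup_iN_i=H_{\rho^+}$. This completes the recursion. The union $M$ of the $M_\rho$ is a premouse with universe $V$ and a proper class of extenders.

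The step from $M_\rho$ to $M_{\rho^+}$ is uniformly definable over $(H_{\rho^{++}},\in,<_*)$. Consequently:

(∗∗) one formula, without parameters, defines $M_\lambda$ over $(H_\lambda,\in,<_*)$ for all limit cardinals $\lambda$.

**(4.3) THE LARGE CARDINALS.**

*Measurable cardinals.* If $\kappa$ is measurable, (4.2)(a) puts a total extender with critical point $\kappa$ on the sequence.

*Woodin cardinals.* Let $\delta$ be Woodin and $f:\delta\to\delta$. Put $g(\alpha)=\aleph_{\xi+2}$, where $\xi$ is the position of $(f\restriction\alpha,V_{f(\alpha)})$ under $<_*$. Then $g:\delta\to\delta$. The position of an infinite set is at least its hereditary cardinality, so this pair belongs to $H_{g(\alpha)}$.

Take $\kappa<\delta$ which is $<\delta$-strong for a set coding $f$, $g$ and $M_\delta$. Then $\kappa$ is closed under $f$ and $g$. Put $\beta=f(\kappa)$ and $\rho=g(\kappa)$. There is $j$ with critical point $\kappa$ such that
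$$j(f)(\kappa)=\beta,\qquad j(g)(\kappa)=\rho,\qquad M_\rho\triangleleft j(M_\kappa).$$
So $C(j,\rho)$ meets the demand of (4.2)(c) at $\rho$. Some opening meeting that demand was therefore used. Its extender $F$ is indexed below $\delta$, has critical point $\kappa$, and satisfies
$$V_{i_F(f)(\kappa)}=V_\beta\subseteq\operatorname{Ult}(V,F).$$
Thus the sequence witnesses that $\delta$ is Woodin.

*Superstrong cardinals.* Let $j$ witness that $\kappa$ is superstrong for $<_*$. By (∗∗), $j(M_\kappa)=M_{j(\kappa)}$. Put
$$\rho=\sup\{j(f)(\kappa)\mid f:\kappa\to\kappa\}.$$
This is a limit cardinal, closed under all these $j(f)$. Its cofinality is $\kappa^+$, since $2^\kappa=\kappa^+$ and any $\kappa$ functions are eventually dominated by a single one. In particular $\rho$ is not measurable.

The opening $C(j,\rho)$ has $\pi(\kappa)=\rho$. So (4.2)(b) used some opening at $\rho$, say with map $\pi'$, extender $F$ and critical point $\kappa'$. As $F$ has no cutpoints, the ordinals $\pi'(f)(\kappa')$, for $f:\kappa'\to\kappa'$, are cofinal in $\rho$. Hence $\operatorname{cf}\rho=(\kappa')^+$, and $\kappa'=\kappa$. Finally,
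$$V_{i_F(\kappa)}=H_\rho\subseteq\operatorname{Ult}(V,F).$$

This proves that (2) implies (1) in Theorem 1, together with the last assertion of that theorem.

## §5. THE CONVERSE

Let $V$ be the universe of a premouse $M$ with a proper class of extenders. GCH follows from acceptability.

**(5.1) APPROACHABILITY.**

Let $\rho$ be singular. We show that the structures $M\|\eta\prec M\|\rho^+$, for $\rho<\eta<\rho^+$, form an approachable chain. Fix such an $\eta$, and let $\theta=\operatorname{cf}\eta<\rho$.

Let $Q$ be the least level of height at least $\eta$ which projects to $\rho$, and fix $n$ with $\rho_{n+1}(Q)=\rho<\rho_n(Q)$. Then $\eta$ is either the height of $Q^n$ or the successor of $\rho$ in $Q^n$. By soundness there is a partial $\Sigma_1(Q^n)$ map $h$ from $\rho$ onto $\eta$.

For $\gamma<\rho_n(Q)$, let $h_\gamma$ be the part of $h$ witnessed in the $\gamma$-th stage of the auxiliary $S$-hierarchy. By amenability $h_\gamma\in Q^n$, so its range is bounded in $\eta$. By acceptability $h_\gamma\in M\|\eta$. Since the $h_\gamma$ increase to $h$, we get $\operatorname{cf}\rho_n(Q)=\theta$.

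Choose $(\xi_i\mid i<\theta)$ with $h(\xi_i)$ increasing and cofinal in $\eta$. If $\theta>\operatorname{cf}\rho$, thin the sequence so that it is bounded in $\rho$. In either case, each proper initial segment of $(\xi_i)$ belongs to $H_\rho$ and lies in the domain of a single $h_\gamma$. So the proper initial segments of $\{h(\xi_i):i<\theta\}$ belong to $M\|\eta$.

**(5.2) LOCAL MEASURES.**

Let $a\in H_\theta$, where $\theta$ is an infinite cardinal. Take an active level of height greater than $\theta^{++}$, with $\kappa,\tau,\pi$ as in (1.1). Its largest cardinal $\lambda=\pi(\kappa)$ is at least $\theta^{++}$. The normal measure derived from $\pi$ gives a local measure on $M\|\tau$, below which lies every element of $M\|\kappa$. If $\kappa\ge\theta$, we are done.

Otherwise this local measure and its ultrapower belong to $H_{\theta^{++}}\subseteq M\|\lambda$. Since $M\|\kappa\prec M\|\lambda$, it follows that $M\|\kappa\models LM$, and then that $M\|\lambda\models LM$. So $a$ lies below a local measure. This completes the proof of Theorem 1. ∎

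## §6. THE FORCING

**(6.1) PROOF OF THEOREM 2.**

Let $\mathbf P$ be the reverse Easton iteration which, at each infinite cardinal $\rho$, adds a Cohen subset $g_\rho$ of $\rho^+$ and, if $\rho$ is singular, also adds a $\square_\rho$-sequence by initial segments. The iterand at $\rho$ has size $\rho^+$ and is $(\rho+1)$-strategically closed. By the standard theory of such iterations [3], [6], the part from stage $\rho$ on adds no $\rho$-sequences, and $\mathbf P$ preserves ZFC, cofinalities and GCH.

Let $G$ be generic. In $V[G]$, $\square_\rho$ holds for every singular $\rho$. Every set is the value of a $\mathbf P_\alpha$-name for some $\alpha$. A local measure with $\mathbf P_\alpha$ and this name below it lifts by the Lévy–Solovay argument. So LM is preserved.

Every subset of $\rho$ in $V[G]$ occurs as a block of $g_\rho$. Order $H_\omega$ in a fixed way. Order the other sets first by hereditary cardinality $\rho$, and then by the first block of $g_\rho$ which codes them. This is our $<_*$. By Theorem 1, it remains to check the large cardinals.

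For a critical point $\kappa$, it suffices to lift an embedding $j:V\to W$ to $V[G_\kappa]$. That model has the same $H_{\kappa^+}$ as $V[G]$, so the derived extender is total in $V[G]$, and has a well-founded ultrapower there as in (4.1).

If $\kappa$ is measurable, let $j$ be a normal ultrapower map. The quotient $j(\mathbf P_\kappa)/G_\kappa$ is $\kappa^+$-strategically closed, and $W[G_\kappa]$ is closed under $\kappa$-sequences. There are only $\kappa^+$ dense sets to meet, so we can build a generic filter and lift $j$.

Let $\delta$ be Woodin, and let $f:\delta\to\delta$ lie in $V[G]$. By the $\delta$-chain condition of $\mathbf P_\delta$, some $f'\in V$ dominates $f$. Choose $\kappa<\delta$ closed under $f'$, an inaccessible $\lambda<\delta$ above $\kappa$ and $f'(\kappa)$, and a $(\kappa,\lambda)$-extender ultrapower $j:V\to W$ with $V_\lambda\subseteq W$ and $j(f')(\kappa)=f'(\kappa)$.

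The model $W[G_\lambda]$ is closed under $\kappa$-sequences, and $j(\mathbf P_\kappa)/G_\lambda$ is $(\lambda+1)$-strategically closed in it. The dense open sets fall into $\kappa^+$ families, each belonging to that model and having size at most $\lambda$ there. Meeting one family at a time, we build a generic filter and lift $j$. The target contains $V_\lambda^{V[G]}$, so the lift is a Woodin witness for $f$.

Finally, let $j$ be superstrong, with $\lambda=j(\kappa)$. Then $j(\mathbf P_\kappa)$ is the direct limit of the $\mathbf P_\alpha$, $\alpha<\lambda$. Its maximal antichains in $W$ are bounded, so $G'=\bigcup_{\alpha<\lambda}G_\alpha$ is generic over $W$. Lift $j$ by setting $j(G_\kappa)=G'$. Then $V_\lambda^{V[G]}\subseteq W[G']$, and the definition of $<_*$ shows that $\kappa$ is superstrong for $<_*$. ∎

**(6.2) PROOF OF COROLLARY 3.**

Let $\mu$ be the measurable cardinal. Then $V_\mu$ satisfies ZFC and LM, and has a superstrong cardinal. Collapse a countable elementary submodel of it. Over the collapse, the canonical reverse Easton iteration forces GCH and preserves the superstrong cardinal [6]. It preserves LM by the argument in (6.1). Now apply Theorem 2. ∎

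**(6.3) Remarks.**

1. If $0^\sharp$ exists, then $L\models LM$, by [9]. So $L$ itself is the universe of a premouse with a proper class of extenders. The first active level of every premouse built in §4 belongs to $L$, which shows that none of them is iterable.

2. Over $L+LM$, Jensen's forcing for GCH with Suslin's Hypothesis [4] preserves condition (2) of Theorem 1. Hence a premouse satisfying ZFC can have no Suslin trees, and so can fail $\diamondsuit$. Soundness and solidity of all levels do not replace condensation in the proof of $\diamondsuit$.

## REFERENCES

[1] A. Beller, R. Jensen and P. Welch, *Coding the Universe*, London Math. Soc. Lecture Note Series 47, 1982.

[2] D. Blue, P. Larson and G. Sargsyan, *The failure of square at all uncountable cardinals is weaker than a Woodin limit of Woodin cardinals*, arXiv:2602.13077.

[3] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.

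[4] K. Devlin and H. Johnsbråten, *The Souslin Problem*, Lecture Notes in Math. 405, Springer, 1974.

[5] S. Friedman, *Coding over a measurable cardinal*, J. Symbolic Logic 54 (1989).

[6] S. Friedman, *Large cardinals and L-like universes*, in Set Theory: Recent Trends and Applications, Quaderni di Matematica 17.

[7] S. Friedman and P. Holy, *Condensation and large cardinals*, Fund. Math. 215 (2011).

[8] S. Friedman, R. Schindler and D. Schrittesser, *Coding over core models*, in Infinity, Computability, and Metamathematics, College Publications, 2014.

[9] V. Gitman and P. Welch, *Ramsey-like cardinals II*, J. Symbolic Logic 76 (2011).

[10] W. Mitchell and J. Steel, *Fine Structure and Iteration Trees*, Lecture Notes in Logic 3, Springer, 1994.

[11] I. Neeman, *Inner models in the region of a Woodin limit of Woodin cardinals*, Ann. Pure Appl. Logic 116 (2002).

[12] F. Schlutzenberg, *Fine structure from normal iterability*, arXiv:2011.10037.

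[13] S. Shelah and L. Stanley, *A combinatorial forcing for coding the universe by a real when there are no sharps*, J. Symbolic Logic 60 (1995).

[14] W. H. Woodin, *In search of Ultimate-L*, Bull. Symbolic Logic 23 (2017).

[15] M. Zeman, *Inner Models and Large Cardinals*, de Gruyter, 2002.
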